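\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\lm{\lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\la\!\la}
\newcommand\rra{\ra\!\ra}
\newcommand\ad{\mathrm{ad}}
\newcommand\half{\tfrac{1}{2}}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand\pf{\noindent\textbf{Proof:\quad}}
\newcommand\qed{\hfill$\Box$}

\title{A short proof of generic solidity\\ in algebras of Jordan type half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algebras of Jordan type half are commutative algebras generated by primitive axes, which are idempotents behaving as primitive idempotents do in a Jordan algebra. Gorshkov, Shpectorov and Staroletov proved that two primitive axes $a,b$ with $(a,b)\notin\{0,\frac14,1\}$ generate a solid subalgebra $J$: every idempotent of $J$ other than $0$ and $1_J$ is a primitive axis of the whole algebra. Their proof depends on the classification of $3$-generated algebras and on computer calculations. A later proof by Desmet works with polynomial identities characterising axes.

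We give a short proof that needs none of these. It rests on the observation that, on $J^\perp$, the Miyamoto involution of an axis of $J$ is an affine function of that axis. The proof works in every dimension and in every characteristic other than $2$.
\end{abstract}

{\bf MSC classes:} 17A99; 17C27

\section{Introduction}\label{introduction}

Hall, Rehren and Shpectorov \cite{hrs} defined algebras of Jordan type $\eta$ as the commutative algebras generated by primitive idempotents that satisfy a version of the Peirce multiplication rules, with $\eta$ in place of the eigenvalue $\frac12$. Such idempotents are called primitive axes. The precise definitions are in Section \ref{background}. All our fields have characteristic different from $2$.

For $\eta\neq\frac12$, these algebras are factors of the Matsuo algebras of $3$-transposition groups \cite{hrs,hss1}. For $\eta=\frac12$, Jordan algebras generated by primitive idempotents occur as well, and the classification problem is much harder (see \cite{ms}). In order to tell the two kinds of examples apart, Gorshkov, Shpectorov and Staroletov \cite{gss} introduced solid subalgebras. Their principal result is the following, where $(\cdot,\cdot)$ is the Frobenius form and $\lla a,b\rra$ is the subalgebra generated by $a$ and $b$.

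\begin{main}[{\cite[Theorem 1]{gss}}]\label{main solid}
Let $a$ and $b$ be primitive axes in an algebra $A$ of Jordan type half, and assume that $(a,b)\notin\{0,\frac14,1\}$. Then $J=\lla a,b\rra$ is solid. In other words, each idempotent of $J$ other than $0$ and $1_J$ is a primitive axis of $A$.
\end{main}

The original proof constructs a $\Z$-grading of $A$ from the eigenspaces of $\rho=\tau_a\tau_b$, the product of the two Miyamoto involutions. The hard part is to find the action of $\rho$ and of $J$ on $J^\perp$. In \cite{gss} this is done inside the $9$-dimensional universal $3$-generated algebra of \cite{gs}, with the help of matrices computed in GAP. The answer is then carried over to $A$ using a basis of axes.

The shortest earlier proof that we know is due to Desmet \cite[Lemma 4.1 and Proposition 4.3]{d}. He expresses solidity by two identities that are quadratic in the idempotent, one of them with seven terms. On the curve of idempotents of $J$ these become polynomials of degree at most four, and the axes conjugate to $a$ and $b$ under $\la\tau_a,\tau_b\ra$ supply roots. When $(a,b)=\frac12$ there are only four such axes, so the count of roots has to be supplemented by a further argument. Desmet's method also treats the values $0$ and $1$, which lie outside Theorem \ref{main solid} and which we do not consider. Segev \cite{s} gave elementary but longer proofs of related results on derivations, and Rowen \cite{r} interpreted the arguments of \cite{gss,d} in terms of identities.

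Our proof replaces the quadratic identities by a linear one. If $c\in J$ is a primitive axis and $w\in J^\perp$, then
$$w^{\tau_c}=w-4cw.$$
Every element $\tau_a\rho^k$ is the Miyamoto involution of an axis of $J$. So this one formula displays all powers of $\rho$ on $J^\perp$, and both the eigenspaces of $\rho$ and the action of $J$ can be read from it. This is Lemma \ref{key}. Its few lines take the place of Section 4 and Proposition 5.2 of \cite{gss}. All admissible values of $(a,b)$ are then treated together, and the only result we import is the existence of the Frobenius form, which is needed to state the theorem.

What is new here is the proof of Lemma \ref{key}. The basis of $J$ in Section \ref{2-gen} and the grading argument in Section \ref{solid} come from \cite{gss}, and we prove both in full. The idea of varying the axis in formula \eqref{tau} below over the conjugates of $a$ and $b$ appears in \cite{d}. De Medts, Rowen and Segev \cite{dmrs} used the same formula to obtain linear rewriting rules for words in Miyamoto involutions, and our relation \eqref{powers} is in that spirit.

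The paper is arranged as follows. Section \ref{background} fixes the definitions. Section \ref{2-gen} describes $J$, and Section \ref{complement} describes $J^\perp$. Theorem \ref{main solid} is proved in Section \ref{solid}.

\section{Background}\label{background}

Let $A$ be a commutative algebra over $\F$, not necessarily associative or finite-dimensional. For $c\in A$ and $\lm\in\F$, put $A_\lm(c)=\{x\in A\mid cx=\lm x\}$. Single angular brackets around vectors denote their linear span.

\begin{defn}
A non-zero idempotent $c\in A$ is a \emph{primitive axis} if
$$A=\la c\ra\oplus A_0(c)\oplus A_{\frac12}(c)$$
and the following fusion rules hold:
$$A_0(c)^2\subseteq A_0(c),\quad A_0(c)A_{\frac12}(c)\subseteq A_{\frac12}(c),\quad A_{\frac12}(c)^2\subseteq\la c\ra\oplus A_0(c).$$
The algebra $A$ is of \emph{Jordan type half} if it is generated by primitive axes.
\end{defn}

By the fusion rules, the linear map $\tau_c$ that fixes $\la c\ra\oplus A_0(c)$ pointwise and negates $A_{\frac12}(c)$ is an automorphism of $A$, the \emph{Miyamoto involution} of $c$. Automorphisms act on the right. If $\varphi$ is an automorphism, then $c^\varphi$ is again a primitive axis, with Miyamoto involution $\varphi^{-1}\tau_c\varphi$.

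\begin{thm}[{\cite[Section 4]{hss2}}]
An algebra of Jordan type half has a unique symmetric bilinear form such that $(xy,z)=(x,yz)$ for all $x,y,z$, and $(c,c)=1$ for all primitive axes $c$.
\end{thm}

This is the \emph{Frobenius form}. It may be degenerate. The next two formulae are standard.

\begin{lem}
If $c$ is a primitive axis and $x\in A$, then
\begin{align}
x^{\tau_c}&=x+4(c,x)c-4cx,\label{tau}\\
2c(cx)&=cx+(c,x)c.\label{square}
\end{align}
\end{lem}

\pf Multiplication by $c$ is self-adjoint, so its eigenspaces are orthogonal. Thus $x=(c,x)c+y+z$ with $y\in A_0(c)$ and $z\in A_{\frac12}(c)$. Both formulae follow from $cx=(c,x)c+\half z$ and $x^{\tau_c}=x-2z$.\qed

\medskip
The eigenspaces $A_\lm(c)$, $\lm\in\F$, are compatible with extension of scalars. Hence an element of $A$ is a primitive axis if and only if it is one over the algebraic closure of $\F$. So, in proving Theorem \ref{main solid}, we may and do assume that $\F$ is algebraically closed.

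\section{Two axes}\label{2-gen}

From now on, $A$, $a$, $b$ and $J$ are as in Theorem \ref{main solid}, and $\al=(a,b)$. Choose $\zeta\in\F^\times$ with
$$\zeta+\zeta^{-1}=4\al-2.$$
If $\zeta$ were $1$, $-1$ or a primitive cube root of unity, then $\al$ would be $1$, $0$ or $\frac14$, respectively. Therefore
\begin{equation}\label{order}
\zeta^m\neq1\quad\mbox{for }m=1,2,3.
\end{equation}

The structure of $J$ is known from \cite{hrs} and \cite[Section 3]{gss}. Here is a direct derivation.

\begin{lem}\label{basis}
The algebra $J$ has an identity $e$ and a basis $e,s,t$ such that:
\begin{enumerate}[\rm(a)]
\item $s^2=t^2=0$ and $st=\half e$;
\item $(e,e)=2$, $(s,t)=1$ and $(e,s)=(e,t)=(s,s)=(t,t)=0$;
\item the idempotents of $J$ other than $0$ and $e$ are the elements
$$c(\xi)=\half(e+\xi s+\xi^{-1}t),\qquad\xi\in\F^\times,$$
and $a=c(1)$, $b=c(\zeta)$.
\end{enumerate}
\end{lem}

\pf Set $e=(2ab-a-b)/(\al-1)$. By \eqref{square}, $ea=a$ and $eb=b$. Hence $e-a\in A_0(a)$, and so $\tau_a$ fixes $e$. Applying $\tau_a$ to $eb=b$, we see that $e$ acts as the identity also on $b^{\tau_a}=b+4\al a-4ab$. It therefore acts as the identity on $ab$ and on itself. The elements $u=2a-e$ and $v=2b-e$ now satisfy
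$$u^2=v^2=e,\qquad uv=(2\al-1)e=\half(\zeta+\zeta^{-1})e.$$
In particular, $J=\la e,u,v\ra$.

Since $\zeta\neq\zeta^{-1}$, we can define $s$ and $t$ by $u=s+t$ and $v=\zeta s+\zeta^{-1}t$. They are multiples of $v-\zeta^{-1}u$ and $v-\zeta u$, both of which have square zero. Also $2st=u^2=e$. This proves (a).

For $x,y\in J$ we have $(e,xy)=(x,y)$. So $(e,a)=(e,b)=1$ and $(e,ab)=\al$, which gives $(e,e)=2$ and $(e,u)=(e,v)=0$. Now (b) follows from (a). The Gram matrix of $e,s,t$ is non-singular, so these elements form a basis.

Finally, the square of $\half(\lm e+\xi s+\mu t)$ is $\frac14(\lm^2+\xi\mu)e+\half\lm(\xi s+\mu t)$. Such an element outside $\la e\ra$ is thus an idempotent exactly when $\lm=\xi\mu=1$. As $a=\half(e+u)$ and $b=\half(e+v)$, we obtain (c).\qed

\medskip
Let $\rho=\tau_a\tau_b$. Note that both $\tau_a$ and $\tau_b$ invert $\rho$ by conjugation.

\begin{lem}\label{dihedral}
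The following hold:
\begin{enumerate}[\rm(a)]
\item $\tau_a$ fixes $e$ and interchanges $s$ and $t$, while $e^\rho=e$, $s^\rho=\zeta^2s$ and $t^\rho=\zeta^{-2}t$;
\item for every $k\in\Z$, the idempotent $c(\zeta^k)$ is a primitive axis of $A$, and its Miyamoto involution is $\tau_a\rho^k$.
\end{enumerate}
\end{lem}

\pf For $c=c(\xi)$ we have $e-c\in A_0(c)$ and $\xi s-\xi^{-1}t\in A_{\frac12}(c)$. So if $c$ is an axis, then $\tau_c$ fixes $e$ and $2c-e=\xi s+\xi^{-1}t$, and it interchanges $\xi s$ and $\xi^{-1}t$. Taking $\xi=1$ and $\xi=\zeta$ gives (a).

By (a), $c(\zeta^{2m})=a^{\rho^m}$ and $c(\zeta^{2m+1})=b^{\rho^m}$. These are primitive axes, with Miyamoto involutions $\rho^{-m}\tau_a\rho^m=\tau_a\rho^{2m}$ and $\rho^{-m}\tau_b\rho^m=\tau_a\rho^{2m+1}$.\qed

\section{The orthogonal complement}\label{complement}

Let $W=J^\perp$. The form is non-degenerate on the $3$-dimensional space $J$, so $A=J\oplus W$. Moreover, $JW\subseteq W$, since $(xw,y)=(w,xy)=0$ for $x,y\in J$ and $w\in W$. For $n=-1,0,1$, put
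$$W_n=\{w\in W\mid w^\rho=\zeta^nw\}.$$
As $\tau_a$ inverts $\rho$, the following lemma is where the work is done.

\begin{lem}\label{key}
We have $W=W_{-1}\oplus W_0\oplus W_1$, and $\tau_a$ interchanges $W_n$ and $W_{-n}$. Furthermore, $sW_0=sW_1=0$.
\end{lem}

\pf Let $w\in W$. For a primitive axis $c\in J$, formula \eqref{tau} reads $w^{\tau_c}=w-4cw$. In particular, $W$ is invariant under $\tau_a$ and $\tau_b$. Since $\tau_a$ inverts $\rho$, it interchanges $W_n$ and $W_{-n}$.

Now take $c=c(\zeta^k)$ and write $x=w^{\tau_a}$. By Lemma \ref{dihedral}(b),
\begin{equation}\label{powers}
x^{\rho^k}=x_0+\zeta^kx_1+\zeta^{-k}x_{-1}\qquad\mbox{for all }k\in\Z,
\end{equation}
where $x_0=w-2ew$, $x_1=-2sw$ and $x_{-1}=-2tw$ lie in $W$. Apply $\rho$ to \eqref{powers} and subtract the same equation for $k+1$. This gives
$$\sum_{n=-1}^{1}\zeta^{nk}\,(x_n^\rho-\zeta^nx_n)=0\qquad\mbox{for all }k\in\Z.$$
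The numbers $\zeta^{-1},1,\zeta$ are distinct, so the Vandermonde determinant shows that $x_n\in W_n$ for each $n$. As $x=x_{-1}+x_0+x_1$ is an arbitrary element of $W$, we get the decomposition.

If $w\in W_0\oplus W_1$, then $x\in W_0\oplus W_{-1}$, and so $-2sw=x_1=0$.\qed

\section{Solid subalgebras}\label{solid}

We finish as in \cite[Section 5]{gss}. Define
$$B_{-2}=\la t\ra,\quad B_{-1}=W_{-1},\quad B_0=\la e\ra\oplus W_0,\quad B_1=W_1,\quad B_2=\la s\ra,$$
and $B_n=0$ for $|n|>2$. By Lemmas \ref{dihedral} and \ref{key}, $A$ is the direct sum of the $B_n$, the map $\rho$ acts on $B_n$ as $\zeta^n$, and $\tau_a$ interchanges $B_n$ and $B_{-n}$.

\begin{prop}\label{grading}
$B_iB_j\subseteq B_{i+j}$ for all $i,j\in\Z$.
\end{prop}

\pf By \eqref{order}, the $\zeta^n$-eigenspace of $\rho$ equals $B_n$ when $|n|\leq1$, and the $\zeta^2$-eigenspace lies in $\la s,t\ra$. Since $\rho$ is an automorphism, it acts on $B_iB_j$ as $\zeta^{i+j}$. This settles the case $|i+j|\leq1$.

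Using $\tau_a$ and commutativity, we may now assume that $i+j\geq2$ and $2\geq i\geq j$. If $i=2$, the claim follows from $se=s$ and $sW_0=sW_1=0=s^2$. Otherwise $i=j=1$. For $x,y\in W_1$ we then have $xy=\lm s+\mu t$, where $\mu=(s,xy)=(sx,y)=0$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main solid}:\quad}By Lemma \ref{basis}(c), an idempotent of $J$ other than $0$ and $e$ has the form $c(\xi)$. Choose $\lm\in\F^\times$ with $\lm^2=\xi$. By Proposition \ref{grading}, the linear map acting on each $B_n$ as $\lm^n$ is an automorphism of $A$. It takes the primitive axis $a=\half(e+s+t)$ to $\half(e+\xi s+\xi^{-1}t)=c(\xi)$. Hence $c(\xi)$ is a primitive axis of $A$.\qed

\medskip
We close with a remark on the value $\frac14$. Sections \ref{2-gen} and \ref{complement} use only $\al\neq0,1$. The condition $\zeta^3\neq1$ first enters in Proposition \ref{grading}: without it $\zeta^2=\zeta^{-1}$, and the eigenvalues no longer prevent $W_1W_1$ from having a component in $W_{-1}$. The condition cannot be dropped, as there are non-solid subalgebras with $\al=\frac14$ in Matsuo algebras \cite[Example 7.2]{gss}.

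\end{document}
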